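\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\Pr{\mathbb P}
\def\dtv{d_{\rm TV}}\def\law{\mathcal L}\def\DN{\mathcal{DN}}
\def\A{\mathcal A}\def\tA{\widetilde{\mathcal A}}\def\T{\mathcal T}
\def\J{\mathcal J}\def\G{\mathcal G}\def\K{\mathcal K}
\def\e{\varepsilon}\def\Sg{\Sigma}\def\s{\sigma}\def\La{\Lambda}
\def\Tr{\operatorname{Tr}}\def\dv{\operatorname{div}}\def\Cov{\operatorname{Cov}}

\begin{document}
\title{Multivariate discrete normal approximation in total variation:\\ sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
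\maketitle

\begin{abstract}
We determine the optimal form of the discrete normal approximation theorem of
Barbour, Luczak and Xia. Under their hypotheses, the factor $\log n$ and all powers
of the dimension~$d$ are removed, apart from a single factor~$d$ and two logarithmic
factors, each of which is shown to be necessary. For exchangeable pairs, we prove a
bound with no logarithm when the jump probabilities are controlled in $L^p$, $p>1$,
and show that it is false for $p=1$. We also obtain the rate $n^{-1/2}$ for
colourings of regular graphs, and the optimal power of~$d$ for independent sums.
\end{abstract}

\section{Introduction}
The discrete normal distribution $\DN_d(\mu,n\Sg)$ is the law of a
$\mathcal N_d(\mu,n\Sg)$ vector rounded to the nearest point of~$\Z^d$.
In their Theorem~2.4, Barbour, Luczak \& Xia (2018), hereafter BLX, bound its total
variation distance from the law of a random vector $W\in\Z^d$. Their bound, and those
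deduced from it in BLX and in Barbour \& Xia (2019), contain a factor $\log n$ and high
powers of~$d$. No logarithm is needed in one dimension (Fang, 2014). In this paper, we
find out which of these factors are really present.

We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of
a matrix or tensor, $|\cdot|_1$ for the sum of the moduli of the entries, and $\|M\|$
for the spectral norm. Set $\|F\|_\infty:=\sup|F|$, $\|R\|_p:=(\E|R|^p)^{1/p}$ and
\[ \ell(x):=\log(e+1/x). \]
Let $\mu\in\R^d$ and $n\ge1$, let $\Sg$ be positive definite, and let $A$ be a matrix
such that $\s^2:=-(A\Sg+\Sg A^T)$ is positive definite. Define
\[
 \La:=d^{-1}\Tr\s^2,\qquad
 \kappa:=\max\{\|\Sg\|,\ \|\Sg^{-1}\|,\ \|A\|/\La,\ \La/\lambda_{\min}(\s^2)\}.
\]
With $\Delta_jh(w):=h(w+e_j)-h(w)$ and $\Delta^2_{jk}:=\Delta_j\Delta_k$, the Stein
operator of BLX is
\[ \tA h(w):=\tfrac n2\Tr(\s^2\Delta^2h(w))+\Delta h(w)^TA(w-\mu). \]

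\begin{theorem}\label{main}
Let $W\in\Z^d$ have mean $\mu$ and covariance $n\Sg$, and let $0<\eta\le\infty$.
Suppose that
\begin{itemize}
\item[\rm(a)] $\dtv(W,W+e_j)\le\e_1$ for $1\le j\le d$;
\item[\rm(b)] for all bounded $h\colon\Z^d\to\R$,
\[
 |\E\{\tA h(W)I[|W-\mu|\le n\eta]\}|\le
 \La\bigl(\e_{20}\|h\|_\infty+\e_{21}n^{1/2}\|\Delta h\|_\infty
          +\e_{22}n\|\Delta^2h\|_\infty\bigr).
\]
\end{itemize}
Then, for a constant $C$ depending only on $\kappa$ and $\eta$,
\begin{equation}\label{mainbd}
 \dtv(W,\DN_d(\mu,n\Sg))\le
 C\bigl\{d\e_1+\e_{20}\log(d+\ell(\e_{20}))+\e_{21}+\e_{22}\,\ell(\e_{22})\bigr\}.
\end{equation}
\end{theorem}

Terms with $\e_{2l}=0$ are read as zero. The bound in BLX, valid for large
$n=\lceil d^{-1}\Tr\Cov W\rceil$, is
\begin{equation}\label{old}
 C\bigl(d^3n^{-1/2}+d^4\e_1+\e_{20}+d^{1/4}\e_{21}+d^{1/2}\e_{22}\bigr)\log n .
\end{equation}
They assume (b) in a stronger form, in which each norm is the largest entry over a ball
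about $\mu$ of radius at least $3n\eta/2$. Thus Theorem~\ref{main} implies their theorem.
The next result shows that none of the factors $\ell(\e_{22})$, $d$,
$\log\ell(\e_{20})$ and $\log d$ in \eqref{mainbd} can be replaced by one of smaller order.

\begin{theorem}\label{sharp}
There are random vectors $W$ satisfying {\rm(a)} and the stronger form of {\rm(b)},
with $A=-I$, $\kappa\le2$ and $n$ arbitrarily large, for which
$\delta:=\dtv(W,\DN_d(\mu,n\Sg))$ behaves as follows. Here $c,C>0$ do not depend on $n,d$
or~$\e$, and $o(1)$ refers to $n\to\infty$.
\begin{itemize}
\item[\rm(i)] For $d=2$ and $n^{-1/2}\le\e\le c$:\quad
 $\e_1,\e_{20},\e_{21}\le Cn^{-1/2}$, $\e_{22}\le C\e$ and $\delta\ge c\e\ell(\e)$.
\item[\rm(ii)] For $d$ even and $\e\le1$:\quad
 $\e_1\le C\e/d$, $\e_{20},\e_{21},\e_{22}=o(1)$ and $\delta\ge c\e$.
\item[\rm(iii)] For $d=1$ and $\e\le c$:\quad
 $\e_1=o(1)$, $\e_{20},\e_{21}\le C\e$, $\e_{22}\le C\e^2$ and $\delta\ge c\e\log\ell(\e)$.
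\item[\rm(iv)] For $d\ge C$ and $\e\le1/\log d$:\quad
 $\e_1,\e_{21},\e_{22}=o(1)$, $\e_{20}\le C\e$ and $\delta\ge c\e\log d$.
\end{itemize}
\end{theorem}

Taking $\e\asymp n^{-1/2}$ in (i) shows that $\log n$ cannot simply be deleted
from~\eqref{old}. R\"ollin (2012) found a similar obstruction for multivariate Poisson
approximation. In applications, however, more is usually known than~(b), and we show
that the logarithm can then be removed altogether.

Our starting point is the generator approach of Barbour (1990) and G\"otze (1991). The
main step is to alter the test function on a set of small probability, in such a way
that the Hessian of the solution to Stein's equation has exponential moments
\emph{under the law being approximated}, uniformly in~$d$. This rests on a weak type
$(1,1)$ inequality. We prove it by the obstacle method that Ouyang, Spector \&
Stockdale (2026) introduced for Riesz transforms, which has roots in Br\'ezis \& Strauss
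(1973). Guti\'errez \& Manfredi (2026) treat first order Gaussian Riesz transforms in this
way, and many other operators are covered in arXiv:2612.06870; no novelty is claimed for
the method. The dual use of weak type bounds is in the manner of Davie \& \O ksendal
(1982), and their combination with the positivity of a density appears in
De Philippis \& Rindler (2016).

Theorem~\ref{main} is proved in Section~\ref{DN}. Bounds without logarithms are
derived in Section~\ref{LR}. Section~\ref{EX} contains applications and the examples
establishing sharpness. The construction of the test function is postponed to
Section~\ref{TE}.

\subsection{Illustration}\label{ILL}
Let $(W,W')$ be an exchangeable pair in $\Z^d$ with $\E|W|^3<\infty$. Write $\mu:=\E W$,
$\xi:=W'-W$ and $\s^2:=\E\xi\xi^T$. Suppose that
\begin{equation}\label{reg}
 \E(\xi\mid W)=n^{-1}A(W-\mu)+(\|A\|/n)^{1/2}R_1(W),
\end{equation}
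where the eigenvalues of $A$ have negative real parts, and let $\Sg$ solve
$A\Sg+\Sg A^T+\s^2=0$. Assume that the set $\J$ of values of $\xi$ is finite and
generates~$\Z^d$. With $q^J:=\Pr[\xi=J]$ and $Q^J(W):=\Pr[\xi=J\mid W]$, define
\[
 L:=(\|A\|/n)^{1/2}\,\E|\xi|^3(\Tr\s^2)^{-3/2},\qquad
 u_p:=\max_{J\in\J}\|Q^J(W)/q^J-1\|_p .
\]

\begin{theorem}\label{exch}
For $1<p\le2$, there is a constant $C$, depending on $p$, $d$ and $\J$ and
continuously on $\s^2$ and~$A$, such that
\begin{equation}\label{exchbd}
 \dtv(W,\DN_d(\mu,n\Sg))\le C\{L(1+n^{1/2}u_p)+\E|R_1(W)|\}.
\end{equation}
For $p=1$ and $d=2$, there is no such constant.
\end{theorem}

Theorem~1.2 of BLX is \eqref{exchbd} with $p=1$, an extra factor $\log n$, and an extra
moment condition on~$R_1$. In their example, $u_1$ is bounded by computing a variance, so
that $u_2$ is bounded by the same argument. For the numbers of monochrome edges in a
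randomly coloured regular graph, this gives the exact order~$n^{-1/2}$.

\section{Discrete normal approximation}\label{DN}
From now on, $c$ and $C$ denote positive constants depending only on $\kappa$, unless
otherwise stated. Let $N\sim\mathcal N_d(\mu,n\Sg)$, let $Z$ be standard normal, and
let $U$ be uniform on $[-\frac12,\frac12)^d$, all independent of everything else.
The continuous analogue of $\tA$ is
\[ \A h(x):=\tfrac n2\Tr(\s^2D^2h(x))+Dh(x)^TA(x-\mu). \]
All our upper bounds come from the following proposition, proved in Section~\ref{TE}.

\begin{proposition}\label{key}
Let $X\in\R^d$ be an integrable random vector with $\delta:=\dtv(X,N)>0$, let
$0<s\le n^{1/2}$, and put $m_X:=n^{-1/2}\int|x-\mu|\,|\law(X)-\law(N)|(dx)$. Then there
is a function $h$ with $\|\A h\|_\infty\le\La$ and
\begin{equation}\label{stein}
 \tfrac34\delta\le\La^{-1}\E\A h(X)+\dtv(X,X+sZ)+Cd^{1/2}s^2/n ,
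\end{equation}
which has the following properties.
\begin{itemize}
\item[\rm(i)] $h=\int_{t_0}^Tg_t\,dt$, where $t_0\ge cs^2/n$ and
 $\|D^kg_t\|_\infty\le C^k\sqrt{k!}\,(nt)^{-k/2}e^{-ct}$ for $k\ge1$.
\item[\rm(ii)] $\|h\|_\infty\le C\log(e+m_X/\delta)$,\ \ $\|Dh\|_\infty\le Cn^{-1/2}$,\ \
 $\|D^2h\|_\infty\le C\ell(\delta)/n$,\ \ $\|D^3h\|_\infty\le C/(ns)$.
\item[\rm(iii)] $|\E D^kh(N+a)|\le C^k\sqrt{k!}\,n^{-k/2}$ for all $a\in\R^d$ and $k\ge1$.
\item[\rm(iv)] $\E\exp\{cn|D^2h(X)|\}\le C$.
\end{itemize}
\end{proposition}

We usually take $X=W+U$. Rounding shows that $\dtv(W,\DN_d(\mu,n\Sg))\le\delta$.
If Condition~(a) holds, then integrating over $U_j$ gives
\begin{equation}\label{shift}
 |\E\,\partial_jF(X)|\le\e_1(\sup F-\inf F)
\end{equation}
for smooth bounded $F$. Hence $\dtv(X,X+y)\le\e_1|y|_1$ and $\dtv(X,X+sZ)\le ds\e_1$.

The next lemma is what keeps the coefficient of $\e_1$ down to $d$ when differences are
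replaced by derivatives.

\begin{lemma}\label{thr}
Suppose that $|\E\,\partial_jF(X)|$ and $|\E\,\partial_jF(N)|$ are at most
$\e\|F\|_\infty$ for all $j$ and all $F\in C_b^1$. If $v\in C^1_b(\R^d;\R^d)$ satisfies
$\sum_jv_j^2\le a^2$ and $\sum_j(\partial_jv_j)^2\le b^2$ everywhere, then
\[ |\E\dv v(X)-\E\dv v(N)|\le6\{d\e\,ab\,\dtv(X,N)\}^{1/2}. \]
\end{lemma}

\begin{proof}
For $\lambda>0$, choose $\psi\in C^1$ with $\psi(y)=y$ on $[-\lambda,\lambda]$,
$|\psi|\le2\lambda$ and $0\le\psi'\le1$. The field $(\psi(v_j))_j$ contributes at most
$4d\e\lambda$. At any point, at most $a^2/\lambda^2$ indices have $|v_j|>\lambda$. By
Cauchy--Schwarz, the divergence of $(v_j-\psi(v_j))_j$ is therefore bounded by $ab/\lambda$,
and it contributes at most $2\dtv(X,N)ab/\lambda$. Now optimize over~$\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Dividing $A$ and $\s^2$ by $\La$, we may take $\La=1$. Let $X:=W+U$. By Chebyshev's
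inequality, $\e_1\ge\max_k\Pr[W_1=k]\ge cn^{-1/2}$. We may thus assume that
$\delta\ge dn^{-1/2}$. Take $h$ from Proposition~\ref{key} with $s=1$, so that
\begin{equation}\label{start}
 \tfrac34\delta\le\E\A h(X)+Cd\e_1 ,
\end{equation}
and define $H(w):=\E h(w+U)$. We compare $\E\A h(X)$ with $\E\tA H(W)$, and then apply~(b).

\smallskip\emph{Expansion of the differences.}
By (i), $\|D^kh\|_\infty\le C^k\sqrt{k!}/n$ for $k\ge3$. Hence Taylor's series converges
uniformly, and
\[
 F_j:=\Delta_jh-\partial_jh=\sum_{a\ge2}\frac{\partial_j^ah}{a!},\qquad
 G_{jk}:=\Delta^2_{jk}h-\partial_j\partial_kh
   =\sum_{a,b\ge1,\ a+b\ge3}\frac{\partial_j^a\partial_k^bh}{a!\,b!}.
\]
The arrays $(\partial_j^ah)_j$ and $(\partial_j^a\partial_k^bh)_{j,k}$ consist of
distinct entries of $D^ah$ and $D^{a+b}h$. Therefore
\begin{equation}\label{FG}
 \|F\|_\infty\le C\ell(\delta)/n\le Cn^{-1/2},\qquad \|G\|_\infty\le C/n .
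\end{equation}
Put $\Phi_1(x):=F(x)^TA(x-\mu)$ and $\Phi_2:=\frac n2\Tr(\s^2G)$. Then
\begin{equation}\label{dec}
 \tA H(w)=\E\{(\A h+\Phi_1+\Phi_2)(w+U)-\Delta h(w+U)^TAU\},
\end{equation}
and the last term is at most $C(d/n)^{1/2}$ in modulus.

After Gaussian integration by parts in $\Phi_1$, both $\E\Phi_1(N)$ and $\E\Phi_2(N)$ are
sums of terms $n\sum_{j,k}M_{jk}\E\,\partial_j^a\partial_k^bh(N)/(a!\,b!)$, with
$a+b\ge3$ and $M\in\{A\Sg,\s^2/2\}$. Since $|M|\le Cd^{1/2}$, (iii) shows that both are at
most $C(d/n)^{1/2}$ in modulus. Cauchy--Schwarz gives $m_X\le C(d\delta)^{1/2}$, so that
\[
 |\E\Phi_1(X)-\E\Phi_1(N)|\le Cn^{-1/2}\ell(\delta)(d\delta)^{1/2}\le C(d/n)^{1/2}.
\]
For $\Phi_2$, consider a term with $l:=a+b\ge3$. By symmetry, we can suppose that $a\ge2$.
Then
\[
 \sum_{j,k}\s^2_{jk}\partial_j^a\partial_k^bg_t=\dv v,\qquad
 v_j:=\sum_k\s^2_{jk}\partial_j^{a-1}\partial_k^bg_t .
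\]
Each row of $\s^2$ has length at most $C$. Hence $|v|\le C|D^{l-1}g_t|$ and
$|(\partial_jv_j)_j|\le C|D^lg_t|$. Lemma~\ref{thr} applies with $\e=C\e_1$, by
\eqref{shift} and because $n^{-1/2}\le C\e_1$. It gives the bound
$C^l\sqrt{l!}\,(d\e_1\delta)^{1/2}(nt)^{-(2l-1)/4}$. As $(2l-1)/4\ge5/4$, we can
integrate over $t\ge c/n$ and sum over $a$ and~$b$, obtaining
$|\E\Phi_2(X)-\E\Phi_2(N)|\le C(d\e_1\delta)^{1/2}$. Altogether,
\begin{equation}\label{comp}
 |\E\tA H(W)-\E\A h(X)|\le C\{d\e_1+(d\e_1\delta)^{1/2}\}.
\end{equation}

\smallskip\emph{Truncation.}
By \eqref{FG} and \eqref{dec}, $|\tA H(w)|\le C(d^{1/2}+n^{-1/2}|w-\mu|)$. Since
$\E|W-\mu|^2\le Cdn$ and $d\le n^{1/2}$,
\begin{equation}\label{trunc}
 \E\{|\tA H(W)|I[|W-\mu|>n\eta]\}\le
 C\Bigl(\frac{d^{3/2}}{n\eta^2}+\frac d{n^{1/2}\eta}\Bigr)\le C(1+\eta^{-2})\,d\e_1 .
\end{equation}

\smallskip\emph{The norms of $H$.}
From (ii) and \eqref{FG}, $\|\Delta H\|_\infty\le Cn^{-1/2}$ and
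$\|\Delta^2H\|_\infty\le C\ell(\delta)/n$. To bound $\|H\|_\infty$, let
$y(x):=|(n\Sg)^{-1/2}(x-\mu)|^2$, so that $\E y(X)\le d+Cd/n\le d+C\delta$. Because
$\E e^{|Z|^2/4}=2^{d/2}$, there is $1\le r\le C(d+\ell(\delta))$ with
$\E(y(N)-r)_+\le\delta$. Then $\E\{y(X)\wedge r\}\ge d-\delta-r\delta$, and so
$\E(y(X)-r)_+\le Cr\delta$. Thus $\int y\,d|\law(X)-\law(N)|\le Cr\delta$, and
Cauchy--Schwarz gives $m_X\le Cr^{1/2}\delta$. By~(ii),
$\|H\|_\infty\le C\log(d+\ell(\delta))$.

\smallskip
Combining (b) with \eqref{start}, \eqref{comp} and \eqref{trunc}, and absorbing the term
$(d\e_1\delta)^{1/2}$, we find that
\[
 \delta\le C(1+\eta^{-2})\{d\e_1+\e_{20}\log(d+\ell(\delta))+\e_{21}+\e_{22}\ell(\delta)\}.
\]
If $\delta\le\max(\e_{20},\e_{22})$, then \eqref{mainbd} is immediate. Otherwise it
follows because $\ell$ is decreasing.
\end{proof}

\section{Linear regression pairs}\label{LR}
Condition~(b) measures second order errors only in $L^1$, and it treats third order errors
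as if they were of second order. Keeping this information removes the logarithm.
In this section, $n\Sg$ need not be exactly the covariance of $W$. We let $1<p\le2$ and
$p':=p/(p-1)$.

\begin{theorem}\label{free}
Let $W\in\Z^d$ be integrable and satisfy Condition~{\rm(a)}. Suppose that there are random
vectors $b$ and $\zeta$, a random matrix $R$ and a random $3$-tensor $\Theta$ such that
\begin{equation}\label{ident}
 \La^{-1}\E\A h(W)=\E\{b^TDh(W)+\langle R,D^2h(W)\rangle+\langle\Theta,D^3h(W+\zeta)\rangle\}
\end{equation}
for all bounded smooth $h$ with bounded derivatives. Let $\Theta$ and $\zeta$ be
$\G$-measurable, and put
\[
 \theta_0:=1+n^{-1}\E|\Theta|,\qquad
 u:=(n\theta_0)^{-1}\E\{|\Theta|\,\dtv(\law(W\mid\G),\law(W))\}.
\]
Then
\[
 \dtv(W,\DN_d(\mu,n\Sg))\le
 C\{d\theta_0(\e_1+n^{-1/2})+u+n^{-1/2}\E|b|+p'n^{-1}\|R\|_p\}.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{key} to $X:=W+U$ with $s:=K\theta_0$, for a constant $K\ge1$ to be
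chosen. The claim is trivial if $s>n^{1/2}$. Otherwise, the last two terms of
\eqref{stein} are at most $CKd\theta_0(\e_1+n^{-1/2})$. Use \eqref{ident} for the function
$x\mapsto\E h(x+U)$. This shows that \eqref{ident} holds with $X$ in place of $W$, up to
the error $\La^{-1}|\E\,Dh(X)^TAU|\le C(d/n)^{1/2}$.

The term in $b$ is at most $Cn^{-1/2}\E|b|$, by (ii). By (iv),
$\|D^2h(X)\|_{p'}\le Cp'/n$, so H\"older's inequality bounds the term in~$R$. For the
last term, condition on $\G$ and replace $\law(X\mid\G)$ by $\law(N)$. By (ii) and (iii),
the term is at most
\[
 C\,\E\bigl[|\Theta|\bigl\{n^{-3/2}+(ns)^{-1}\bigl(\delta+\dtv(\law(W\mid\G),\law(W))\bigr)\bigr\}\bigr]
 \le C\theta_0n^{-1/2}+CK^{-1}(\delta+u).
\]
Choose $K$ so that $CK^{-1}\le\frac14$, and solve \eqref{stein} for $\delta$.
\end{proof}

\begin{corollary}\label{pair}
Let $W,W'\in\Z^d$ be integrable, with the same distribution and with mean $\mu$. Suppose that
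$\xi:=W'-W$ satisfies \eqref{reg}, that $\E(\xi\xi^T\mid W)=\s^2+R_2(W)$ with
$\s^2=\E\xi\xi^T=-(A\Sg+\Sg A^T)$, and that $\chi:=\E|\xi|^3<\infty$. Let $\e_1$ be as in
{\rm(a)}, and put $\bar u:=\chi^{-1}\E\{|\xi|^3\dtv(\law(W\mid\xi),\law(W))\}$. Then
\[
 \dtv(W,\DN_d(\mu,n\Sg))\le C\Bigl\{\frac{d\chi}\La(\e_1+n^{-1/2})+\bar u
   +\frac{\E|R_1(W)|}{\La^{1/2}}+\frac{p'\|R_2(W)\|_p}\La\Bigr\}.
\]
\end{corollary}

\begin{proof}
Let $\theta$ be uniform on $[0,1]$ and independent of $(W,W')$. Taylor expansion of
$\E\{h(W+\xi)-h(W)\}=0$ gives \eqref{ident}, with
\[
 b=-\frac{(n\|A\|)^{1/2}}\La R_1(W),\quad R=-\frac n{2\La}R_2(W),\quad
 \Theta=-\frac{n(1-\theta)^2}{2\La}\xi^{\otimes3},\quad\zeta=\theta\xi .
\]
Take $\G=\s(\theta,\xi)$, and note that $\chi\ge\E|\xi|^2\ge\La$, because $\xi\in\Z^d$.
\end{proof}

We do not claim that the dependence on $d$ in these two results is optimal.

\begin{remark}
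Let $X$ have a density and a Stein kernel $\tau$, meaning that
$\E X^TDh(X)=\E\langle\tau(X),D^2h(X)\rangle$. Taking $n=1$, $\mu=0$, $\Sg=-A=I$ and
$s\to0$ in Proposition~\ref{key} gives $\dtv(X,Z)\le Cp'\|\tau(X)-I\|_p$, with $C$ absolute.
The bound that follows from the HSI inequality of Ledoux, Nourdin \& Peccati (2015) also
involves the Fisher information of~$X$.
\end{remark}

\section{Examples}\label{EX}
\subsection{Sums of independent integer valued random vectors}
Let $Y_1,\dots,Y_m\in\Z^d$ be independent, and let $W:=\sum_iY_i$ have mean $\mu$ and
positive definite covariance $V$. Write $\bar Y_i:=Y_i-\E Y_i$, and set
\[
 \Gamma:=\sum_i\E|\bar Y_i|^3,\qquad \upsilon_i:=\min_j\{1-\dtv(Y_i,Y_i+e_j)\},\qquad
 s_m:=\sum_i\upsilon_i .
\]

\begin{theorem}\label{indep}
For a constant $C$ depending only on the condition number of~$V$,
\[ \dtv(W,\DN_d(\mu,V))\le\frac{Cd^{1/2}\,\Gamma}{\|V\|(1+s_m)^{1/2}} . \]
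The factor $d^{1/2}$ cannot be replaced by $o(d^{1/2})$, even for identically distributed
summands.
\end{theorem}

If the eigenvalues of $V/m$ are of order one, $\Gamma\asymp md^{3/2}$ and $s_m\asymp m$, then
the bound is of order $d^2m^{-1/2}$. Theorem~4.2 of BLX gives $d^4m^{-1/2}\log m$. For convex
sets, Ling (2026) obtains $d^{3/2}m^{-1/2}$. For a fixed summand distribution, the
rate $m^{-1/2}$ is classical (Bhattacharya \& Rao, 1976). The proof uses the familiar device
of splitting the sum in two (Barbour \& Xia, 1999).

\begin{proof}
Take $n:=\|V\|$, $\Sg:=V/n$ and $A:=-I$. With independent copies $Y_i'$, we have
$8\Gamma\ge\sum_i\E|Y_i-Y_i'|^2=2\Tr V$, so that $\Gamma/n\ge cd$. We may therefore assume
that $s_m\ge4$. No coordinate of $Y_i$ has an atom exceeding $1-\upsilon_i$, and hence
$n\ge s_m/2$. For each $i$, the summands other than $Y_i$ can be divided into two groups,
in each of which the $\upsilon_l$ add up to at least $s_m/4$. By the Mineka coupling (BLX,
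Lemma~4.1), the sum over each group satisfies (a) with $\e_1=\e:=Cs_m^{-1/2}$.

Let $U'$ be an independent copy of $U$, and apply Proposition~\ref{key} to $X:=W+U+U'$ with
$s=1$. By \eqref{shift}, $\dtv(W+U,X)$ and $\dtv(X,X+Z)$ are at most $d\e$. Put
$X_i:=X-\bar Y_i$. Up to an error of at most $C(d/n)^{1/2}\le Cd\e$ from $U+U'$, the quantity
$\E\A h(X)$ equals
\[
 \sum_i\E\bigl\{D^2h(X_i+\bar Y_i)[\bar Y_i',\bar Y_i']
      -\bar Y_i^T\bigl(Dh(X_i+\bar Y_i)-Dh(X_i)\bigr)\bigr\}.
\]
When this is expanded about $X_i$, the second order terms cancel. It is thus at most
$2\Gamma\sup|\E D^3h(X_i+a)[y,y,z]|$, the supremum being over $i$, $a$ and unit vectors
$y,z$. Applying \eqref{shift} once to each group gives
$|\E D^2F(X_i+a)[y,y]|\le4d\e^2\|F\|_\infty$. We take $F=z^TDg_t$ and use~(i). The supremum
is then at most
\[
 C\int_0^\infty\min\{d\e^2(nt)^{-1/2},(nt)^{-3/2}\}\,dt\le Cd^{1/2}\e/n .
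\]
Since $d\le C\Gamma/n$, the bound follows.

For optimality, let $d=2k+1$, $m=d^4$ and $\mathbf1:=(1,\dots,1)^T$. Let each $Y_i$ be
distributed as $Y^0+\rho d\,\mathbf1$. Here $Y^0$ is uniform on
$\{y\in\{0,1\}^d:\mathbf1^Ty\in\{k,k+1\}\}$, and $\rho$ is independent of $Y^0$, taking each
of the values $\pm1$ with probability $d^{-3}/2$ and the value $0$ otherwise. The eigenvalues
of $V/m$ are $(d+1)/(4d)$ and $1+1/(4d)$. Also $\upsilon_i\ge\frac14$ and
$\Gamma\le Cmd^{3/2}$, so that $\Gamma/\{\|V\|(1+s_m)^{1/2}\}\le Cd^{-1/2}$.
Let $\psi(w):=\exp(2\pi{\rm i}\,\mathbf1^Tw/d^2)$. Then
$|\E\psi(W)|=\cos^m(\pi/d^2)\to e^{-\pi^2/2}$ as $d\to\infty$. On the other hand,
$\mathbf1^TN$ has variance at least $d^5$, and rounding changes it by at most $d/2$.
So the mean of $\psi$ under $\DN_d(\mu,V)$ tends to zero, and the distance stays bounded away
from zero.
\end{proof}

\subsection{Exchangeable pairs}
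\begin{proof}[Proof of Theorem~\ref{exch} for $p>1$]
We apply Corollary~\ref{pair}. By an argument of R\"ollin \& Ross (2015),
$\dtv(W,W+J)\le2u_1$ for $J\in\J$ (see the proof of BLX, Lemma~4.3). Hence $\e_1\le Cu_p$,
with $C$ depending on~$\J$. Bayes' formula gives $\bar u\le u_1/2$. Since
$R_2(W)=\sum_JJJ^T(Q^J(W)-q^J)$, we have $\|R_2(W)\|_p\le u_p\Tr\s^2$. Finally,
$L\ge(\|A\|/n)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exch} for $p=1$]
Let $K>1$, and let $\varphi$ be the standard normal density on $\R^2$. By Ornstein's (1962)
$L^1$ non-inequality, there is $v\in C_c^\infty(\R^2)$ whose second derivatives satisfy
\[ \int|v_{11}+v_{22}|=1,\qquad\int(|v_{11}-v_{22}|+|v_{12}|)\le1/K . \]
After a dilation, $v$ is supported in $|x|\le1/K$. Put $f:=\varphi+a(v_{11}+v_{22})$. For the
eight vectors $J=\pm e_1,\pm e_2,\pm(e_1\pm e_2)$, define $c_J=c_{-J}:=f+am_J$, where
\[
 m_{e_1}=-m_{e_2}:=3(v_{22}-v_{11}),\qquad m_{e_1+e_2}=-m_{e_1-e_2}:=-3v_{12}.
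\]
Fix $a>0$ so small that $f\ge\varphi/2$ and $f/2\le c_J\le2f$. Then
\begin{equation}\label{cof}
 \sum_JJJ^Tc_J=6\varphi I+12a\begin{pmatrix}v_{22}&-v_{12}\\-v_{12}&v_{11}\end{pmatrix},
\end{equation}
and the rows of the last matrix have zero divergence. With $x:=w/\sqrt n$, let
\[
 \Pr[W=w]\propto f(x),\qquad Q^J(w):=\frac{\min\{c_J(x),c_J(x+J/\sqrt n)\}}{16f(x)},
\]
and let $\xi=0$ with the remaining probability. Detailed balance holds, so the pair is
exchangeable.

Let $n\to\infty$. We pair $J$ with $-J$, and use $\min(0,y)-\min(0,-y)=y$ and \eqref{cof}.
This shows that $\sqrt n\,\E(\xi\mid W=w)$ is bounded by a multiple of $1+|x|$, and converges
locally uniformly in $x$ to
\[
 \frac1{32f}\sum_JJJ^TDc_J=-\frac3{16}\,\frac{x\varphi}f
   =-\frac3{16}x+\frac3{16}\,\frac{x(f-\varphi)}f .
\]
Take $A:=-\frac3{16}I$. Since $\int xf=0$ and $\int m_J=0$, dominated convergence gives
$\mu/\sqrt n\to0$, $\s^2\to\frac38I$ and $\Sg\to I$. It also gives
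$\limsup\E|R_1(W)|\le a/K$ and $\limsup u_1\le3a/K$, while $\sqrt nL$ tends to an absolute
constant. However, the left hand side of \eqref{exchbd} tends to
$\frac12\int|f-\varphi|=a/2$, and $K$ is arbitrary. For small $a$, the moment condition that
BLX impose on $R_1$ is also satisfied.
\end{proof}

\subsubsection{Monochrome edges in regular graphs}
Give the $n$ vertices of an $r$-regular graph independent colours from $\{1,\dots,m\}$, with
probabilities $p_1,\dots,p_m>0$. Let $N_i$ count the vertices, and $M_i$ the monochrome
edges, of colour~$i$. Put $W:=(M_1,\dots,M_m,N_1,\dots,N_{m-1})$.

\begin{corollary}
For fixed $r\ge1$, $m\ge3$ and $p_1,\dots,p_m$, we have
$\dtv(W,\DN_{2m-1}(\E W,\Cov W))\asymp n^{-1/2}$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Obtain $W'$ by resampling the colour of a uniformly chosen vertex. In the proof of their
Theorem~4.7, BLX show that \eqref{reg} holds with $R_1=0$, that $A$, $\s^2$, $\J$ and the $q^J$
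do not depend on $n$, that $\J$ generates $\Z^{2m-1}$, and that
$\operatorname{Var}Q^J(W)=O(n^{-1})$. The exact regression implies that $n\Sg=\Cov W$. The
upper bound is thus Theorem~\ref{exch} with $p=2$. For the lower bound, $p_i\ne\frac12$ for
some $i\le m-1$, and the Edgeworth expansion of the binomial variable $N_i$ then has a non-zero
term of order~$n^{-1/2}$.
\end{proof}

\subsection{Local dependence}
Let $W:=\sum_{j=1}^nY_j$ have mean $\mu$ and covariance $n\Sg$, where the $Y_j\in\Z^d$ are
bounded by $K$ and have a dependency graph with degrees at most~$K$. Let $\mathcal F_j$ be
generated by the summands within graph distance $2$ of $j$, and let $W_j^*$ be the sum of the
others. Put
\[ \e:=\max_{i,j}\E\,\dtv(\law(W_j^*\mid\mathcal F_j),\law(W_j^*+e_i\mid\mathcal F_j)). \]

\begin{corollary}
$\dtv(W,\DN_d(\mu,n\Sg))\le C(\e+n^{-1/2})$, with $C$ depending on $d$, $K$ and~$\kappa$,
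where $A=-I$.
\end{corollary}

Bounds of this kind in Barbour \& Xia (2019) have an extra factor $\log n$, although they allow
unbounded summands.

\begin{proof}
Let $S_j$ be the sum of the summands within distance $1$ of $j$, and let
$\bar Y_j:=Y_j-\E Y_j$. Let $I$ and $\theta$ be independent and uniform on $\{1,\dots,n\}$ and
$[0,1]$. Expanding $\E\,\bar Y_j^T\{Dh(W)-Dh(W-S_j)\}$ about $W$ gives \eqref{ident}, with $b=0$,
\[
 \La R=n\Sg-\sum_j\bar Y_jS_j^T,\qquad
 \La\Theta=n(1-\theta)\,\bar Y_I\otimes S_I\otimes S_I,\qquad\zeta=-\theta S_I .
\]
Here $\E R=0$ and $\E|R|^2\le Cn$. As $W-W_j^*$ is bounded and $\mathcal F_j$-measurable, we have
$\e_1\le\e$ and $\E\,\dtv(\law(W\mid\mathcal F_j),\law(W_j^*\mid\mathcal F_j))\le C\e$. Since
$W_j^*$ is independent of $(Y_j,S_j)$, it follows that $u\le C\e$ for
$\G:=\s(\theta,I,Y_I,S_I)$. Now apply Theorem~\ref{free} with $p=2$.
\end{proof}

\subsection{Lower bounds}
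We now prove Theorem~\ref{sharp}. Let $\varphi_v$ be the density of $\mathcal N_d(0,vI)$, and
let $\varphi:=\varphi_1$. Write $\mathcal Bf:=\sum_j\partial_j^2f+\dv(xf)$, so that
$\mathcal B\varphi_v=2(1-v)\partial_v\varphi_v$.

\begin{lemma}\label{disc}
Let $f$ be a probability density with mean $\mu_f$ and covariance $\Sg_f$, where
$\|\Sg_f-I\|\le\frac14$, and let $\mathcal Bf=m_0+\sum_{j,k}\partial_j\partial_km_{jk}$.
Suppose that $f$, the $m_{jk}$ and their derivatives up to order three are bounded by
$Ke^{-|x|^2/K}$. Let $\Pr[W=w]\propto f(w/\sqrt\nu)$, with $\nu$ large, and take $A=-I$ and
$n=\lceil d^{-1}\Tr\Cov W\rceil\asymp\nu$. Then {\rm(a)} and the stronger form of {\rm(b)} hold
with
\[
 \e_1=0,\qquad\e_{20}=\int|m_0|,\qquad\e_{21}=2|\mu_f|_1,\qquad
 \e_{22}=2|\Sg_f-I|_1+2\sum_{j,k}\int|m_{jk}|,
\]
each increased by $O(\nu^{-1/2})$. Moreover,
$\dtv(W,\DN_d(\mu,n\Sg))=\dtv(f,\mathcal N_d(\mu_f,\Sg_f))+O(\nu^{-1/2})$. The implied constants
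depend only on $d$, $K$ and~$\eta$.
\end{lemma}

\begin{proof}
Riemann sums give the claims about $\e_1$ and the distance. They also give
$\mu=\sqrt\nu\mu_f+O(1)$ and $n\Sg=\nu\Sg_f+O(\sqrt\nu)$. Since
$\tA h=\Tr(n\Sg\Delta^2h)-(w-\mu)^T\Delta h$ and $\La\ge1$, replacing $\tA$ by
\[ \A_\nu:=\nu\sum_j\Delta_j^2-w^T\Delta \]
accounts for the terms in $\mu_f$ and $\Sg_f-I$. The adjoint of $\Delta_j$ is
$\Delta_j^*g(w):=g(w-e_j)-g(w)$. Write $x=w/\sqrt\nu$. By Taylor's theorem, as functions of $w$,
\[
 \A_\nu^*f=m_0+\nu\sum_{j,k}\Delta_j^*\Delta_k^*m_{jk}+O(\nu^{-1/2}e^{-|x|^2/(2K)}).
\]
Summation by parts now gives (b), without truncation and with maximum norms over all of~$\Z^d$.
To obtain the stronger form, multiply $h$ by a smooth cutoff equal to one for
$|w-\mu|\le1.2\,n\eta$ and to zero for $|w-\mu|\ge1.4\,n\eta$. Its $k$-th differences are
$O(n^{-k})$, and $\E\{(1+|W-\mu|)I[|W-\mu|>n\eta]\}$ is exponentially small in~$n$. So this
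changes each $\e_{2l}$ by $O(\nu^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $P:=\partial_1^2-\partial_2^2$ and $\tau:=\e^{1/4}$, and take
\[ f:=\varphi+\e\int_\tau^{1/2}P\varphi_v\,dv . \]
Derivatives of $\varphi_v$ of order $k$ are $O(v^{-1-k/2}\varphi)$ for $v\le\frac12$, and
$\e\tau^{-5/2}=\e^{3/8}$. Hence, for small $\e$, $f$ is a density, and Lemma~\ref{disc} applies
with an absolute~$K$. Indeed, $\mathcal BP=P(\mathcal B-2)$, so that
$\mathcal BP\varphi_v=2P\partial_v\{(1-v)\varphi_v\}$ and
\[ \mathcal Bf=\e P\{\varphi_{1/2}-2(1-\tau)\varphi_\tau\}. \]
Thus $m_0=0$ and $\sum\int|m_{jk}|\le6\e$. Also $\mu_f=0$ and $\Sg_f=I+O(\e)$. The sign of
$P\varphi_v=v^{-2}(x_1^2-x_2^2)\varphi_v$ does not depend on $v$, and so
$\int|f-\varphi|=\e\,\E|Z_1^2-Z_2^2|\log(1/(2\tau))$. This proves (i).

(ii) Let $d=2k$. Choose $\chi_1,\dots,\chi_k\in C_c^\infty(\R^d;[0,1])$ with disjoint supports
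and $1/(2k)\le\int\chi_r\varphi\le1/k$. With
$\omega_r(w):=\exp\{{\rm i}\pi(w_{2r-1}-w_{2r})/2\}$ and $x=w/\sqrt\nu$, let
\[ \Pr[W=w]\propto\varphi(x)\Bigl\{1+\e\sum_r\chi_r(x)\operatorname{Re}\omega_r(w)\Bigr\}. \]
Call $b$ an amplitude if it is supported in a fixed compact set, and each of its derivatives is
bounded uniformly in $\nu$. For an amplitude $b$,
\begin{equation}\label{osc}
 \Delta_j^*(b\omega_r)=(\lambda_j-1)b\omega_r+\nu^{-1/2}b_j\omega_r ,
\end{equation}
where $b_j$ is an amplitude, $\lambda_{2r-1}=-{\rm i}$, $\lambda_{2r}={\rm i}$, and $\lambda_j=1$
otherwise. Using \eqref{osc} twice with $j=2r$ and summing by parts gives
\[
 \nu^{-d/2}\Bigl|\sum_wb\omega_rh\Bigr|
  =O\bigl(\|\Delta^2h\|_\infty+\nu^{-1/2}\|\Delta h\|_\infty+\nu^{-1}\|h\|_\infty\bigr).
\]
In particular, $\mu=O(1)$ and $\Cov W=\nu I+O(\sqrt\nu)$. Because $\sum_j(\lambda_j-1)^2=0$,
\eqref{osc} also shows that $\A_\nu^*(\varphi\chi_r\omega_r)=\nu^{1/2}b\omega_r$ for an amplitude
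$b$. Treating the part $\varphi$ and the cutoff as in Lemma~\ref{disc}, we find that
$\e_{20},\e_{21},\e_{22}=O(\nu^{-1/2})$. Finally, average over the four values of $\omega_r$. As
$\nu\to\infty$, this gives $\dtv(W,W+e_j)\to\frac\e2\int\chi_r\varphi\le\e/d$ for
$j\in\{2r-1,2r\}$, whereas $\delta\to\frac\e4\sum_r\int\chi_r\varphi\ge\e/8$.

(iii) Fix an even $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$ and $\int\psi=0$. Let
$r^2:=\frac13\log(1/\e)$, and take
\[ f(x):=\varphi(x)+\e\,\psi(x/r)\,x/(1+x^2). \]
For small $\e$ this is a density, since $\varphi\ge c\e^{2/3}$ on $[-2r,2r]$. We have
$\mu_f=-\e\int\psi(x/r)(1+x^2)^{-1}dx=O(\e)$ and $\Sg_f=1-\mu_f^2$. Both $(f-\varphi)'$ and
$x(f-\varphi)$ have total variation $O(\e)$, so that $\int|\mathcal Bf|=O(\e)$. But
$\int|f-\varphi|\ge\e\log(1+r^2)$. Apply Lemma~\ref{disc} with $m_0=\mathcal Bf$, and let
$\nu\to\infty$.

(iv) Let $a_t:=\frac12e^{-2t}$ and $T:=\frac18\log d$, and take
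\[ f:=\varphi+\e\int_0^T(\varphi_{1+a_t}+\varphi_{1-a_t}-2\varphi)\,dt . \]
This is a density with mean $0$ and covariance $I$. Since
$\mathcal B\varphi_{1\pm a_t}=\partial_t\varphi_{1\pm a_t}$, we have $\int|\mathcal Bf|\le4\e$.
Consider the shell on which $|d^{-1}|x|^2-1|\le a_T/2=d^{-1/4}/4$. By Chebyshev's inequality, it has
probability $1-O(d^{-1/2})$ under $\varphi$, and $O(d^{-1/2})$ under each $\varphi_{1\pm a_t}$ with
$t\le T$. Hence $\dtv(f,\varphi)\ge\e T$ for large $d$, and we conclude as in~(iii).
\end{proof}

\section{Technicalities}\label{TE}
We take $\La=1$, and change variables to $y=(n\Sg)^{-1/2}(x-\mu)$. Then $N$ has the standard
normal law $\gamma$, and $\A$ becomes
\[
 \mathsf Lh:=-\Tr(BD^2h)+(By)^TDh,\qquad B:=\Sg^{-1/2}A\Sg^{1/2}.
\]
Here $\|B\|\le\kappa^2$ and $-(B+B^T)\ge2\alpha I$, with $\alpha:=1/(2\kappa^2)$. In this section,
norms and inner products of functions refer to $\gamma$. Gaussian integration by parts gives
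\begin{equation}\label{form}
 \langle-\mathsf Lu,v\rangle=-\int(B^TDu)^TDv\,d\gamma ,
\end{equation}
and the adjoint $\mathsf L^*$ is obtained by replacing $B$ with $B^T$. Both operators preserve the
span $\mathcal H_k$ of the Hermite polynomials of degree~$k$. For $u\in\mathcal H_k$, we have
$\langle-\mathsf Lu,u\rangle\ge\alpha k\|u\|_2^2$ and $\|D^2u\|_2^2=k(k-1)\|u\|_2^2$. Hence
\[ \T g:=D^2(-\mathsf L)^{-1}(g-\gamma(g)) \]
defines an operator from $L^2(\gamma)$ to $L^2(\gamma;\R^{d\times d})$, of norm at most $1/\alpha$.

\subsection{Test functions with bounded Hessian}
\begin{lemma}\label{weak}
For $M\in L^2(\gamma;\R^{d\times d})$ and $r>0$, we have
$\gamma(|\T^*M|>r)\le2\|M\|_1/(\alpha r)$.
\end{lemma}

\begin{proof}
For matrix valued $\Psi$, put $\mathsf S\Psi:=-\mathsf L^*\Psi-B\Psi-\Psi B^T$. On
$\mathcal H_k\otimes\R^{d\times d}$, we have
$\langle\mathsf S\Psi,\Psi\rangle\ge\alpha(k+2)\|\Psi\|_2^2$. So $\mathsf S^{-1}$ is bounded and
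monotone on $L^2$, and its range consists of functions with two weak derivatives in $L^2(\gamma)$.
Differentiation gives $D^2\mathsf Lh=\mathsf LD^2h+B^TD^2h+D^2h\,B$, that is,
$\mathsf S^*D^2h=D^2(-\mathsf Lh)$. Testing against polynomials, we deduce that, for $\Psi$ in this
range,
\begin{equation}\label{local}
 \T^*\mathsf S\Psi=\sum_{j,k}(y_j-\partial_j)(y_k-\partial_k)\Psi_{jk}.
\end{equation}

Let $\lambda:=\alpha r$ and $\K:=\{F\in L^2:|F|\le\lambda\text{ a.e.}\}$. For a continuous monotone
map on a closed bounded convex subset of a Hilbert space, the associated variational inequality has a
solution (Kinderlehrer \& Stampacchia, 1980, Chapter~III). Applied to
$F\mapsto\mathsf S^{-1}(F-M)$, this gives $F\in\K$ such that $\Psi:=\mathsf S^{-1}(M-F)$ satisfies
$\langle\Psi,F'-F\rangle\le0$ for all $F'\in\K$. Thus
\[ M=F+\mathsf S\Psi,\qquad F=\lambda\Psi/|\Psi|\ \text{ on }\ \Omega:=\{\Psi\ne0\}. \]
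The first and second weak derivatives of $\Psi$ vanish almost everywhere off $\Omega$. Hence, by
\eqref{local}, $F=M$ and $\T^*M=\T^*F$ almost everywhere off~$\Omega$.

For $\epsilon>0$, let $\phi(\Psi):=(|\Psi|^2+\epsilon^2)^{1/2}$. By \eqref{form},
\[
 \langle-\mathsf L^*\Psi,\nabla\phi(\Psi)\rangle
  =-\int\sum_{i,j}B_{ij}\,\nabla^2\phi(\Psi)[\partial_i\Psi,\partial_j\Psi]\,d\gamma\ \ge\ 0,
\]
because $\phi$ is convex and $B+B^T\le0$. The inner product of $-B\Psi-\Psi B^T$ with
$\nabla\phi(\Psi)=\Psi/\phi(\Psi)$ is non-negative at each point. So
$\langle M-F,\Psi/\phi(\Psi)\rangle\ge0$, and letting $\epsilon\to0$ gives
$\lambda\gamma(\Omega)\le\int_\Omega|M|\,d\gamma$. It follows that $\|F\|_1\le\|M\|_1$, and that
$\|F\|_2^2\le\lambda\|M\|_1$. Therefore
\[
 \gamma(|\T^*M|>r)\le\gamma(\Omega)+\frac{\|F\|_2^2}{\alpha^2r^2}\le\frac{2\|M\|_1}{\alpha r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{corr}
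Let $0\le b\le1$ be measurable, and let $0<\beta<1$. Then there is a function $g$ with
$0\le g\le b$, $\gamma(b-g)\le\beta$ and $|\T g|\le2\alpha^{-1}\log(e/\beta)$ almost everywhere.
Furthermore, $\int\exp\{\alpha|\T b|/4\}\,d\gamma$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Put $\lambda:=2\alpha^{-1}\log(e/\beta)$. The set
$\mathcal C:=\{g:0\le g\le b,\ \gamma(b-g)\le\beta\}$ is convex and weakly compact in $L^2$. Suppose
that $\T\mathcal C$ does not meet the closed convex set $\{F:|F|\le\lambda\}$. By the Hahn--Banach
theorem, there is then a non-zero $M\in L^2$ with $\langle g,\T^*M\rangle>\lambda\|M\|_1$ for all
$g\in\mathcal C$. Let $a:=2\|M\|_1/\alpha$. By Lemma~\ref{weak}, the function
$g:=b\,I[|\T^*M|\le a/\beta]$ belongs to $\mathcal C$, and
\[
 \langle g,\T^*M\rangle\le\int_0^{a/\beta}\min(1,a/r)\,dr=\lambda\|M\|_1 .
\]
This contradiction proves the first claim. For the resulting $g$, we have
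$\|\T(b-g)\|_2^2\le\beta/\alpha^2$. Hence $\gamma(\alpha|\T b|>1+2\log(e/\beta))\le\beta$ for every
$\beta\in(0,1)$, which proves the second.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
The semigroup generated by $\mathsf L$ is
\[ P_tg(y)=\E g(e^{tB}y+S_t^{1/2}Z),\qquad S_t:=I-e^{tB}e^{tB^T}. \]
We have $\|e^{tB}\|\le e^{-\alpha t}$ and $S_t\ge(1-e^{-2\alpha t})I$. If $|g|\le1$, Bessel's inequality
for the Hermite polynomials gives $|D^k\E g(y+Z)|\le\sqrt{k!}$. By the chain rule,
\begin{equation}\label{der}
 |D^kP_tg|\le\sqrt{k!}\,(e^{2\alpha t}-1)^{-k/2},\qquad
 |\E D^kP_tg(Z+a)|\le\sqrt{k!}\,e^{-k\alpha t}.
\end{equation}

Let $\pi$ be the law of $(n\Sg)^{-1/2}(X-\mu)$. Define $t_0$ by $n\|\Sg\|(e^{2t_0\|B\|}-1)=s^2$, so that
$cs^2/n\le t_0\le C$. Apply the linear map $e^{-t_0B}$ to both $\pi P_{t_0}$ and $\gamma=\gamma P_{t_0}$,
and return to the original coordinates. This shows that
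\[ \delta_0:=\dtv(\pi P_{t_0},\gamma)=\dtv(X+Y,N+Y), \]
where $Y$ is an independent centred normal vector with covariance at most $s^2I$. Adding further noise
gives $\dtv(X+sZ,N+sZ)\le\delta_0$. By Pinsker's inequality, $\dtv(N+sZ,N)\le Cd^{1/2}s^2/n$. Hence
\begin{equation}\label{smooth}
 \delta\le\delta_0+\dtv(X,X+sZ)+Cd^{1/2}s^2/n .
\end{equation}

Let $f$ be the density of $\pi P_{t_0}$ with respect to $\gamma$. Take $g$ from Lemma~\ref{corr}, with
$b:=I[f<1]$ and $\beta:=\delta/8$. Since $0\le1-f\le1$ wherever $b\ne0$,
\begin{equation}\label{one}
 \gamma(g)-\pi(P_{t_0}g)=\int g(1-f)\,d\gamma\ge\delta_0-\delta/8 .
\end{equation}
By \eqref{der} with $k=1$, we have $|\pi(P_Tg)-\gamma(g)|\le Cm_X(e^{2\alpha T}-1)^{-1/2}$. This is at
most $\delta/8$ for some $T$ with $t_0\le T\le C\log(e+m_X/\delta)$. Define
\[ g_t:=P_tg-\gamma(g),\qquad h:=\int_{t_0}^Tg_t\,dt . \]
Then $\mathsf Lh=P_Tg-P_{t_0}g$ is bounded by $1$, and $\pi(\mathsf Lh)\ge\delta_0-\delta/4$ by
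\eqref{one}. Together with \eqref{smooth}, this gives \eqref{stein}.

Returning to the variable $x$ multiplies the bounds on $k$-th derivatives by at most
$(\kappa/n)^{k/2}$. Since $e^{2\alpha t}-1\ge2\alpha te^{\alpha t}$, the inequalities \eqref{der} give
(i) and (iii). They also give the bounds on $Dh$ and $D^3h$ in~(ii), and clearly $\|h\|_\infty\le T$.

It remains to consider $D^2h$. We have $h=(P_{t_0}-P_T)(-\mathsf L)^{-1}(g-\gamma(g))$ and
$D^2P_tu=e^{tB^T}(P_tD^2u)e^{tB}$. Therefore
\[ |D^2h|\le P_{t_0}|\T g|+P_T|\T g| . \]
By the choice of $g$, this is at most $C\ell(\delta)$ everywhere, which completes~(ii). Jensen's
inequality, the invariance of $\gamma$ and the last part of Lemma~\ref{corr}, applied to $g$, show that
$\gamma(e^{c|D^2h|})\le C$ for $c\le\alpha/8$. Consequently, if $c$ is small enough,
\[
 \pi(e^{c|D^2h|})\le\gamma(e^{c|D^2h|})+\delta\,e^{c\|D^2h\|_\infty}
   \le C+\delta\,(e+1/\delta)\le C .
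\]
This is (iv). \hfill$\square$

\end{document}
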